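\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathfrak B}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\sa}{\sigma}
\newcommand{\iy}{\infty}
\newcommand{\vep}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title[Limit Relations for Sharp Constants]
{Limit Relations for Sharp Constants in $L_p$--$L_q$ Polynomial
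Inequalities on Spheres and on Domains with Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sharp constants, Markov-Bernstein-Nikolskii type inequality,
algebraic polynomials, entire functions of exponential type,
Siciak extremal function.}
\subjclass[2020]{Primary 41A17, 41A63, Secondary 32U35}

\begin{abstract}
We find the asymptotics of the sharp constant in the inequality
$\|DP\|_q\le C\|P\|_p$ for multivariate polynomials $P$ of large degree.
The result holds for all $0<p\le q\le\iy$, every differential operator $D$,
and every compact smooth domain with corners carrying a Jacobi-type weight.
The limit is expressed through sharp constants for entire functions of
exponential type, whose spectra are determined by the Siciak extremal
function. Pointwise constants are treated at every point of such a domain
and at interior points of more general sets. For powers of the Laplacian on
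the sphere, the limit is found for all $p,q\in(0,\iy]$.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
This paper describes how the sharp constants in multivariate inequalities of
different metrics behave as the degree of the polynomials grows. Our starting
point is the pair of limit relations proved by Ganzburg \cite{G2} for the
centre of the ball and for the sphere.

\medskip\noindent
\textbf{Notation.}
Points of $\CC^m$ are written as $z=x+iy$ with $x,y\in\R^m$. The scalar
product $(x,y)$ is extended bilinearly to $\CC^m$. We write $\BB^m$ for the
closed unit ball of $\R^m$, $S^m$ for the unit sphere of $\R^{m+1}$, and
$|A|$ for the volume or surface area of a set $A$. The space of polynomials
with complex coefficients of total degree at most $n$ is $\PP_n$.

We put $\widehat F(\xi):=\int F(x)e^{-i(\xi,x)}dx$ and call the support of
$\widehat F$ the spectrum of $F$. For a convex body $V=-V$, let $E_V$ be the
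set of entire functions that are bounded on $\R^m$ and have spectrum in $V$.
Thus $E_{\BB^m}\cap L_p(\R^m)$ is the usual class of functions of spherical
type $1$ in $L_p(\R^m)$. The quasinorm of $L_p(\R^m,W\,dx)$ is
$\|\cdot\|_{p,W}$; for $p=\iy$ it is the uniform norm.

Let $\mu$ be a finite positive measure on a compact set $K$. For continuous
$F$, we denote by $\|F\|_p$ the quasinorm in $L_p(K,\mu)$, and
$\|F\|_\iy=\|F\|_K:=\max_K|F|$. For $p<1$ the triangle inequality is applied
to $p$th powers. Given a linear differential operator $D$ and $a\in K$, the
sharp constants are
\[
\C_{n,a}^{p}:=\sup_{P\in\PP_n}\frac{|DP(a)|}{\|P\|_p},\qquad
\C_n^{p,q}:=\sup_{P\in\PP_n}\frac{\|DP\|_q}{\|P\|_p}.
\]
All such suprema are taken over functions with finite nonzero denominator.
The positive constants $C,c$ never depend on $n$ or $P$, and $O(n^{-\iy})$
means $O(n^{-L})$ for every $L$.

\medskip\noindent
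\textbf{Markov-Bernstein-Nikolskii Type Inequalities.}
Limit relations between sharp constants for trigonometric polynomials and for
entire functions were obtained by Levin and Lubinsky \cite{LL}, by Ganzburg
and Tikhonov \cite{GT}, and, in several variables, by Ganzburg \cite{G1}.
Dai, Gorbachev, and Tikhonov \cite{DGT} treated the identity operator on the
sphere. It was shown in \cite[Corollary 4.4]{G2} that for $K=\BB^m$,
$D=\Delta^l$, and $1\le p\le\iy$,
\begin{equation}\label{E1.1}
\lim_{n\to\iy}n^{-2l-m/p}\,\C_{n,0}^p
=\sup_{f\in E_{\BB^m}}\frac{\|\Delta^lf\|_{L_\iy(\R^m)}}{\|f\|_{L_p(\R^m)}},
\end{equation}
and \cite[Corollary 4.5]{G2} is the analogous relation for $\C_n^{p,\iy}$ on
the sphere. Later, \eqref{E1.1} was extended to $p>0$ and to the centre of a
symmetric convex body \cite{G3}. The asymptotics of $\C_n^{p,\iy}$ for the
identity operator and $p\ge1$ were found in \cite{G6} on the cube and the
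ball with Gegenbauer weights. Other domains, Jacobi weights, and $p<1$ are
listed there as open problems.

All these equalities concern $q=\iy$. For finite $q$, the papers
\cite{LL,GT,G1,DGT} give only estimates of the lower limit from below.
Gorbachev's survey \cite[Sect.~2]{Gor} formulates the general asymptotic
equality, with the order $n^{N+m(1/p-1/q)_+}$ for an operator of order $N$,
and records that it is known only for $q=\iy$.

We go beyond these results in three directions.

First, we find the limit on the sphere for all $p,q\in(0,\iy]$
(Corollary \ref{C3.2}). In particular, the lower estimate of
\cite[Theorem 1.1(ii)]{DGT} is an equality.

Second, we find the asymptotics of $\C_n^{p,q}$ for all $0<p\le q\le\iy$ on
every smooth domain with corners, for every operator and for Jacobi-type
weights (Theorem \ref{T2.2}). Neither symmetry nor convexity is required.
For polynomials of given total degree, this solves the problems from
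\cite{G6} on such domains. A special case is the convergence of the
normalized $L_p$-Markov constant on an interval for every $p>0$.

Third, we extend \eqref{E1.1} to every point of such a domain, including
boundary points and corners, and to interior points of much more general
compact sets (Theorem \ref{T2.1}).

The symmetrization used in \cite{G2} is not available in these problems. We
replace it by a local study of the Siciak extremal function. Its derivative
at interior points was introduced into Bernstein-type inequalities by Baran
\cite{B} and was analysed for convex bodies by Burns, Levenberg, Ma'u, and
R\'ev\'esz \cite{BLMR}. For $p=2$, our pointwise constants are governed by
Christoffel functions; see Totik \cite{T} and Kro\'o and Lubinsky \cite{KL}.
Localization by rapidly decreasing polynomials is borrowed from that theory.
A recent preprint of Huang \cite{Hu} studies bulk universality and local
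Paley-Wiener limits of polynomial spaces. We have not compared its hypotheses
with ours, and we claim no priority for the local spectrum at interior points
or for the two formulas of Example \ref{Ex3.6}. Almost analytic extensions
and the $\bar\partial$-construction of concentrated polynomials are standard
tools of microlocal analysis and of Bergman kernel theory.

The theorems are stated in Section \ref{S2} and specialized in
Section \ref{S3}. Sections \ref{S4} and \ref{S5} contain the lemmas, and the
proofs are completed in Section \ref{S6}.

\section{General Limit Relations}\label{S2}
\noindent
The Siciak extremal function of a compact set $K\subset\R^m$ is
\[
G(w):=\sup\{n^{-1}\log|P(w)|:\ n\ge1,\ P\in\PP_n,\ \|P\|_K\le1\},
\qquad w\in\CC^m.
\]
Thus
\begin{equation}\label{E2.1}
|P(w)|\le\|P\|_K\,e^{nG(w)},\qquad P\in\PP_n.
\end{equation}
Let $D$ have order at most $N$, $N\ge0$, and continuous coefficients on $K$.
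We work in any one of the following settings.
\begin{itemize}
\item[(A)] $K\subset\R^m$ is a compact \emph{domain with corners} and $\mu$
is \emph{of Jacobi type}. This means that for each $a\in K$ there are
$j\in\{0,\dots,m\}$ and a $C^\iy$-diffeomorphism $\Psi$ of a neighbourhood of
$0$ onto a neighbourhood of $a=\Psi(0)$, under which $K$ corresponds to
$\{t:t_1,\dots,t_j\ge0\}$ and $\mu$ to
$\omega(t)t_1^{\la_1}\cdots t_j^{\la_j}dt$. Here $\omega$ is positive and
continuous, and $\la_i\ge-1/2$. At interior points, $j=0$ and we take
$\Psi(t)=a+t$.
\item[(B)] $K=S^m$, and $\mu$ has a positive continuous density. We take
$j=0$ and $\Psi(t)=R(t,\sqrt{1-(t,t)})$, where $R$ is a rotation with
$\Psi(0)=a$. The density of $\mu$ in this chart is again denoted by $\omega$.
\item[(C)] $K\subset\R^m$ is a compact set with continuous $G$, and
$\|P\|_K\le e^{o(n)}\|P\|_p$ uniformly in $P\in\PP_n$ (the Bernstein-Markov
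property). The measure $\mu$ has a positive continuous density on a nonempty
open subset $O$ of $\R^m$ contained in $K$, and the coefficients of $D$ have
compact support in $O$. Only points $a\in O$ are considered. For them $j=0$,
$\Psi(t)=a+t$, and $\omega(t)$ is the density at $a+t$.
\end{itemize}
Smooth domains, cubes, simplices, and all simple polytopes, with Lebesgue
measure, belong to (A). Every convex body with Lebesgue measure belongs to
(C); see Lemma \ref{L4.1}.

\medskip\noindent
\textbf{The Local Problem.}
Fix $a$ and its chart, and put
\[
\Pi(z):=(z_1^2/2,\dots,z_j^2/2,z_{j+1},\dots,z_m),\qquad \Phi:=\Psi\circ\Pi.
\]
In settings (A) and (C), let $\Psi^{[2]}$ be the quadratic Taylor polynomial
of $\Psi$ at $0$, and set
\begin{equation}\label{E2.2}
h_a(y):=\lim_{s\to0+}s^{-1}G\big(\Psi^{[2]}(\Pi(isy))\big),\qquad y\in\R^m.
\end{equation}
Lemma \ref{L4.2} shows that the limit exists and is a norm, even in each of
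$y_1,\dots,y_j$. In setting (B), let $h_a(y):=|y|$. The \emph{local spectrum}
at $a$ is the convex body
\[
V_a:=\{\xi\in\R^m:(\xi,y)\le h_a(y)\ \text{for all }y\in\R^m\}.
\]

From now on, ``even'' means even in each of the first $j$ variables, and
$E_{V,e}$ is the set of even functions in $E_V$. On smooth even functions we
define
\[
T^\al:=\prod_{i\le j}(x_i^{-1}\partial_i)^{\al_i}\prod_{i>j}\partial_i^{\al_i},
\qquad \wt\al:=|\al|+\al_1+\dots+\al_j,
\]
so that $T^\al(g\circ\Pi)=(\partial^\al g)\circ\Pi$. In the chart we have
$(DP)\circ\Psi=\sum_{|\al|\le N}c_\al\,\partial^\al(P\circ\Psi)$. The largest
value of $\wt\al$ in this sum is $N_a:=N$ if $j=0$, and $N_a:=2N$ if $j\ge1$.
Put
\begin{gather*}
D_a:=\sum_{|\al|\le N,\ \wt\al=N_a}c_\al(0)T^\al,\qquad
W_a(x):=\omega(0)\prod_{i\le j}2^{-\la_i-1}|x_i|^{2\la_i+1},\\
d_a:=m+\sum_{i\le j}(2\la_i+1),\qquad \sa_a:=N_a+d_a(1/p-1/q).
\end{gather*}
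The sharp constants of the local problem are
\[
\E_a^p:=\sup_{f\in E_{V_a,e}}\frac{|D_af(0)|}{\|f\|_{p,W_a}},\qquad
\E_a^{p,q}:=\sup_{f\in E_{V_a,e}}\frac{\|D_af\|_{q,W_a}}{\|f\|_{p,W_a}}.
\]
By Lemma \ref{L5.1}, they are finite for $p\le q$. By compactness, $\sa_a$
takes only finitely many values.

\medskip\noindent
\textbf{Main Results.}

\begin{theorem}\label{T2.1}
In each of the settings \textup{(A), (B), (C)}, for every $p\in(0,\iy]$ and
every point $a$,
\[
\lim_{n\to\iy}n^{-N_a-d_a/p}\,\C_{n,a}^p=\E_a^p.
\]
\end{theorem}

\begin{theorem}\label{T2.2}
Let $0<p\le q\le\iy$ and $\sa:=\max_a\sa_a$. In each of the settings
\textup{(A), (B), (C)},
\[
\lim_{n\to\iy}n^{-\sa}\,\C_n^{p,q}=\sup\{\E_a^{p,q}:\sa_a=\sa\}<\iy.
\]
\end{theorem}

For $q<p$, quasinorms over $\R^m$ must be replaced by mean values. Let
$\mathcal T$ be the set of trigonometric polynomials on $\R^m$ whose
frequencies lie in $\BB^m\cap s\Z^m$ for some $s>0$, where $s$ may depend on
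the polynomial. Let $M_p(f)$ be the $L_p$-quasinorm of $f\in\mathcal T$ with
respect to normalized measure on a period cube, and put
\[
\HH^{p,q}:=\sup_{f\in\mathcal T}M_q(\Delta^lf)/M_p(f).
\]
We denote the Laplace-Beltrami operator on $S^m$ by $\Delta_S$.

\begin{theorem}\label{T2.3}
Let $K=S^m$ with surface measure, $D=\Delta_S^l$, $l\ge0$, and
$0<q<p\le\iy$. Then
\[
\lim_{n\to\iy}n^{-2l}\,\C_n^{p,q}=|S^m|^{1/q-1/p}\,\HH^{p,q}<\iy.
\]
\end{theorem}

\begin{remark}
We do not treat $q<p$ in settings (A) and (C). As in the earlier limit
relations, the constants on the right-hand sides are in general not known in
closed form.
\end{remark}

\section{Special Limit Relations}\label{S3}

\begin{example}
Let $K=S^m$ with surface measure and $D=\Delta_S^l$. At every point,
$V_a=\BB^m$, $W_a=1$, and $D_a=\Delta^l$. Theorems \ref{T2.2} and \ref{T2.3}
give the following result.
\end{example}

\begin{corollary}\label{C3.2}
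For $m\ge1$, $l\ge0$, and all $p,q\in(0,\iy]$,
\[
\lim_{n\to\iy}\frac{\C_n^{p,q}}{n^{2l+m(1/p-1/q)_+}}=
\begin{cases}
\displaystyle\sup_{f\in E_{\BB^m}}
\frac{\|\Delta^lf\|_{L_q(\R^m)}}{\|f\|_{L_p(\R^m)}},&p\le q,\\[3mm]
|S^m|^{1/q-1/p}\,\HH^{p,q},&q<p.
\end{cases}
\]
\end{corollary}

\begin{example}
Let $K=\{\varrho\ge0\}$ be compact, where $\varrho\in C^\iy(\R^m)$ and
$|\nabla\varrho|=1$ on $\{\varrho=0\}$. Let $d\mu=(2\varrho)^\la dx$ with
$\la>-1/2$. At $a\in\partial K$, choose a chart with $t_1=\varrho$ and
orthogonal $\Psi'(0)$. If $s_D(x,\xi)$ is the principal symbol of $D$ of
order $N$, then
\[
W_a=\tfrac12|x_1|^{2\la+1},\qquad
D_a=s_D(a,\nabla\varrho(a))\,(x_1^{-1}\partial_1)^N.
\]
Unless $N=0$ and $p=q$, boundary points have a larger $\sa_a$ than interior
points.
\end{example}

\begin{corollary}\label{C3.4}
Let $0<p\le q\le\iy$, and let $N\ge1$ or $p<q$. Then
\begin{multline*}
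\lim_{n\to\iy}n^{-2N-(m+2\la+1)(1/p-1/q)}\,\C_n^{p,q}\\
=2^{1/p-1/q}\sup_{a\in\partial K}\bigg(|s_D(a,\nabla\varrho(a))|
\sup_{f\in E_{V_a,e}}
\frac{\|(x_1^{-1}\partial_1)^Nf\|_{q,|x_1|^{2\la+1}}}
{\|f\|_{p,|x_1|^{2\la+1}}}\bigg).
\end{multline*}
\end{corollary}

\begin{example}\label{Ex3.5}
For $K=\BB^m$, take $2\varrho=1-|x|^2$. Inserting Lundin's formula
$G(w)=\frac12\operatorname{arccosh}(|w|^2+|(w,w)-1|)$ (see \cite[Ch.~5]{K})
into \eqref{E2.2}, we get
\[
h_a(y)^2=|y|^2+\frac{(a,y)^2}{1-|a|^2}\quad(|a|<1),\qquad
h_a(y)=|y|\quad(|a|=1).
\]
Hence \eqref{E1.1} is the case $a=0$ of Theorem \ref{T2.1}, and
Corollary \ref{C3.4} holds with $V_a=\BB^m$. For $m=1$ and $\la=0$ we obtain
\[
\lim_{n\to\iy}\frac1{n^2}\sup_{P\in\PP_n}
\frac{\|P'\|_{L_p([-1,1])}}{\|P\|_{L_p([-1,1])}}
=\sup_{f\in E_{[-1,1],e}}\frac{\|f'(x)/x\|_{p,|x|}}{\|f\|_{p,|x|}},
\qquad 0<p\le\iy.
\]
The classical cases are $p=\iy$, with the value $1$, and $p=2$, with the
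value $1/\pi$ \cite{HST}.
\end{example}

\begin{example}\label{Ex3.6}
Let $a\in O$ in setting (C), and let $K_n$ be the reproducing kernel of
$\PP_n$ in $L_2(K,\mu)$. Theorem \ref{T2.1}, combined with Plancherel's
theorem for $p=2$ and with Bernstein's inequality for $p=\iy$, gives
\[
\lim_{n\to\iy}\frac{K_n(a,a)}{n^m}=\frac{|V_a|}{(2\pi)^m\omega(0)},\qquad
\lim_{n\to\iy}\sup_{P\in\PP_n}\frac{|(y,\nabla P(a))|}{n\|P\|_K}=h_a(y).
\]
\end{example}

\section{Properties of the Extremal Function}\label{S4}
\noindent
We use the following facts from pluripotential theory
\cite[Chs.~3--5]{K}.

If $K\subset\R^m$ has interior points and $G$ is continuous, then $G$ is
plurisubharmonic, $G\le\log^+|w|+C$, and $G(\bar w)=G(w)$. It vanishes on
$K$, while $G>0$ and $(dd^cG)^m=0$ outside $K$.

For a continuous plurisubharmonic function $u$, the measure $(dd^cu)^m$ is
biholomorphically invariant and puts no mass on complex hypersurfaces. If
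this measure vanishes in a bounded open set, then the comparison principle
holds there: when $u$ and a plurisubharmonic $v$ are continuous up to the
boundary and $v\le u$ on the boundary, then $v\le u$ inside.

The first lemma is standard; the translation argument in its proof is due to
B{\l}ocki.

\begin{lemma}\label{L4.1}
In setting \textup{(A)}, and also for a convex body with Lebesgue measure,
\[
|G(w)-G(w')|\le C|w-w'|^{1/2},\qquad
\|P\|_K+\|\nabla P\|_K\le Cn^C\|P\|_p\quad(P\in\PP_n).
\]
\end{lemma}

\begin{proof}
Every $b\in K$ is a vertex of a parallelepiped in $K$ that is uniformly
nondegenerate. The univariate form of \eqref{E2.1}, applied along each edge
direction, yields
\[
|P(b+\tau)|\le\exp(Cn|\tau|^{1/2})\|P\|_K,\qquad\tau\in\CC^m.
\]
Applying \eqref{E2.1} to $P(\cdot+\tau)$, we get
$G(w+\tau)\le G(w)+C|\tau|^{1/2}$. Cauchy's estimate gives
$|\nabla P|\le Cn^2\|P\|_K$ within distance $n^{-2}$ of $K$. Therefore
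$|P|\ge\|P\|_K/2$ on a ball of radius $cn^{-2}$ centred at a point of $K$.
This ball has $\mu$-measure at least $cn^{-C}$.
\end{proof}

Fix a point $a$ in setting (A) or (C) and an integer $k\ge11$. Let $\Psi_t$
be the Taylor polynomial of $\Psi$ of degree $k$ at $t$. For small
$b\in\R^m$ define
\[
\Phi_b(z):=\Psi_{\Pi(b)}(\Pi(b+z)),\qquad
\widetilde\Phi(x+iy):=\Phi_x(iy),
\]
and put $u_b:=G\circ\Phi_b$ and $u:=G\circ\widetilde\Phi$. The maps $\Phi_b$
are holomorphic, and $\widetilde\Phi$ is a smooth extension of $\Phi$. The
function $u$ vanishes at real points. Taylor's formula gives
\begin{equation}\label{E4.1}
\Phi_b(z)=\widetilde\Phi(b+z)+O(|z|^{k+1}),\qquad
\bar\partial\widetilde\Phi(x+iy)=O(|y|^k).
\end{equation}
Hence, by Lemma \ref{L4.1},
\begin{equation}\label{E4.2}
u_b(z)=u(b+z)+O(|z|^6).
\end{equation}
If $j=0$, then $\Phi_b(z)=a+b+z$. In that case all error terms in
\eqref{E4.1} and \eqref{E4.2}, and in \eqref{E4.4} below, are zero, and only
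the continuity of $G$ is needed.

\begin{lemma}\label{L4.2}
The limit \eqref{E2.2} exists and is an even norm $h=h_a$. For every $\vep>0$
there are $r>0$, independent of $k$, and $r_k>0$ such that
\begin{equation}\label{E4.3}
|u(x+iy)-h(y)|\le\vep h(y),\qquad |x|\le r,\quad|y|\le r_k.
\end{equation}
\end{lemma}

\begin{proof}
A change of $k$ changes $u$ by $O(|y|^6)$, so we may take $k=11$. Let $r_0$
be small and $|b|,|b'|\le r_0$. Put
$Z_b:=\{z:|z|\le r_0,\ \Phi_b(z)\in K\}$. We claim that
\begin{equation}\label{E4.4}
|y|\le C|z|^6\quad\text{and}\quad u_{b'}(z)\le C|z|^3,\qquad z\in Z_b.
\end{equation}
Indeed, $\Psi_{\Pi(b)}$ has real coefficients and is injective on a fixed
complex neighbourhood of $0$. Hence $\zeta:=\Pi(b+z)$ is real for $z\in Z_b$.
The point $\Psi(\zeta)$ lies within $O(|z|^{12})$ of $K$, so
$\zeta_i\ge-C|z|^{12}$ for $i\le j$. This proves the first inequality. The
second follows from \eqref{E4.2} and the bound $u(x+iy)\le C|y|^{1/2}$ given
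by Lemma \ref{L4.1}.

Outside the hyperplanes $b_i+z_i=0$, $i\le j$, the map $\Phi_b$ is locally
biholomorphic. Therefore $(dd^cu_b)^m=0$ outside $Z_b$, and the comparison
principle takes the following form.
\begin{itemize}
\item[($*$)] Let $r\le r_0$, and let $v$ be continuous on $\{|z|\le r\}$ and
plurisubharmonic inside. If $v\le0$ at the points of $Z_b$ and $v\le u_b$ for
$|z|=r$, then $v\le u_b$ for $|z|\le r$.
\end{itemize}

\emph{Step 1: nondegeneracy.} For a unit vector $e\in\R^m$, the function
$\psi(z):=(e,y)-|x|^2+|y|^2$ is pluriharmonic. By \eqref{E4.4}, it is negative
on $Z_b\setminus\{0\}$. Hence $u_b(z)>0$ on the compact set of triples
$(b,e,z)$ with $|z|=r_0$ and $\psi(z)\ge0$. So ($*$) applies to $c\psi$ for
some $c>0$ independent of $b$ and $e$. Taking $z=iy$ and $e=y/|y|$, we obtain
\begin{equation}\label{E4.5}
u(b+iy)\ge c|y|,\qquad|b|,|y|\le r_0.
\end{equation}

\emph{Step 2: real translations.} Let $0<\eta<1$ and
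$v:=(1-\eta)u_{b'}-|x|^2+|y|^2$. By \eqref{E4.4}, $v\le0$ on $Z_b$. Choose a
small $r\le\eta c/2$. For $b=b'=0$ and $|z|=r$, relations \eqref{E4.2} and
\eqref{E4.5} give
\[
u_b-v=\eta u_0+r^2-2|y|^2\ge\eta c|y|-Cr^6+r^2-2r|y|\ge r^2/2.
\]
By continuity, $v\le u_b$ on $|z|=r$ for all sufficiently small $b,b'$.
Applying ($*$) and setting $z=iy$, we find that
\begin{equation}\label{E4.6}
(1-\eta)\,u(b'+iy)\le u(b+iy)
\end{equation}
whenever $b,b',y$ are small enough in terms of $\eta$.

\emph{Step 3: convexity.} Now let $v:=u_0-|x|^2+|y|^2$ and
\[
M(y):=\max_{|x|\le r_0/2}v(x+iy)=v(x(y)+iy).
\]
By \eqref{E4.2}, $v(x)<0=v(0)$ for real $x$ with $0<|x|\le r_0/2$. Hence
$M(0)=0$, and $x(y)\to0$ as $y\to0$. For $z$ near $0$ it follows that
\[
M(y)=\max\{v(z+\tau):\tau\in\R^m,\ |\tau|\le r_0/4\}.
\]
The right-hand side is a continuous plurisubharmonic function of $z$ that
depends only on $y$. Thus $M$ is convex near $0$. Consequently,
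$M(y)=h(y)+o(|y|)$ for a finite, convex, positively homogeneous function $h$.
By \eqref{E4.2} and \eqref{E4.6},
\[
u(iy)\le M(y)\le u(x(y)+iy)+2|y|^2\le(1+o(1))\,u(iy)+2|y|^2.
\]
Therefore $u(iy)=h(y)+o(|y|)$. Now \eqref{E4.5} and \eqref{E4.6} give
$h(y)\ge c|y|$ and \eqref{E4.3}.

Replacing $\Psi_0$ by $\Psi^{[2]}$ changes $u(isy)$ by $O(s^{3/2})$, so $h$
is the limit \eqref{E2.2}. Finally, $h(-y)=h(y)$ because $G(\bar w)=G(w)$,
and $h$ is even because $\Pi$ is even.
\end{proof}

\section{Properties of Entire Functions and Polynomials}\label{S5}
\noindent
The point $a$ is fixed throughout this section, and we write $h,V,W,d$ for
$h_a,V_a,W_a,d_a$. For a smooth even function $F$,
\begin{equation}\label{E5.1}
|T^\al F(x)|\le C\max_{|\beta|\le\wt\al}\ \max_{|x'-x|\le|\al|}
|\partial^\beta F(x')|.
\end{equation}
This follows by induction on $|\al|$. For $|x_i|\ge1$ use Leibniz's rule, and
for $|x_i|\le1$ use the identity
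$x_i^{-1}\partial_iF(x)=\int_0^1(\partial_i^2F)(\dots,sx_i,\dots)\,ds$.

We first prove a weighted estimate of Plancherel-P\'olya type. It rests on
the Bernstein-Nikolskii inequality $\|\partial^\beta g\|_{L_\iy}\le
C\|g\|_{L_p}$, valid for $p>0$ and Schwartz functions $g$ with spectrum in a
fixed ball \cite[Sect.~1.3.2]{Tr}.

\begin{lemma}\label{L5.1}
If $0<p\le q\le\iy$, $s>0$, and $f\in E_{sV,e}$, then
\[
\|T^\al f\|_{q,W}\le Cs^{\wt\al+d(1/p-1/q)}\|f\|_{p,W},
\]
where $C$ does not depend on $s$ or $f$.
\end{lemma}

\begin{proof}
By dilation we may take $s=1$. For $p=\iy$, use \eqref{E5.1} and Bernstein's
inequality. Let $p<\iy$, and fix a Schwartz function $\phi$ with compact
spectrum and $\phi(0)=1$. For $x'\in\R^m$ put $g(t):=f(t)\phi(t-x')$.

Nikolskii's inequality in the variable $t_i$ gives
$\int_{|t_i|<\eta}|g|^p\le C\eta\int|g|^p$. So for a small fixed $\eta$ we
have $\int|g|^p\le2\int_A|g|^p$, where $A:=\{t:|t_i|\ge\eta,\ i\le j\}$.
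By Leibniz's rule and induction on $|\beta|$,
$|\partial^\beta f(x')|^p\le C\int_A|g|^p$. Moreover,
\[
1+W(x)\le CW(t)(1+|t-x|)^d,\qquad t\in A.
\]
Together with \eqref{E5.1} and the decay of $\phi$, this gives
\[
(1+W(x))\,|T^\al f(x)|^p\le C\int_{\R^m}|f(t)|^pW(t)(1+|t-x|)^{-m-1}dt.
\]
The cases $q=\iy$ and $q=p$ follow, and they imply the remaining ones.
\end{proof}

The next lemma shows that near $a$ a polynomial of degree $n$ has almost no
spectrum outside $nV$. In setting (B), neighbourhoods are taken in $S^m$.

\begin{lemma}\label{L5.2}
For every $\vep\in(0,1)$ there is a neighbourhood $U$ of $a$ with the
following property. Let $\chi\in C_c^\iy(U)$, $P\in\PP_n$, $\|P\|_p\le1$, and
let $F:=(\chi P)\circ\Phi$, extended by zero to $\R^m$. Then for all $\beta$
and $L$,
\begin{equation}\label{E5.2}
|\partial^\beta\widehat F(\xi)|\le C|\xi|^{-L},\qquad\xi\notin(1+\vep)nV.
\end{equation}
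Consequently $F=F_0+F_1$, where $F_0\in E_{(1+2\vep)nV,e}$ and every Schwartz
seminorm of $F_1$ is $O(n^{-\iy})$, uniformly in $P$.
\end{lemma}

\begin{proof}
In setting (B), let $\widetilde\Phi$ be the holomorphic extension of $\Psi$.
We first show that there are $r$ and $C_0$, independent of $k$, and $r_k>0$
such that
\begin{equation}\label{E5.3}
|P(\widetilde\Phi(x+iy))|\le Cn^{C_0}e^{(1+\vep/2)nh(y)},
\qquad|x|\le r,\quad|y|\le r_k.
\end{equation}

In setting (A), this follows from \eqref{E2.1} and Lemmas \ref{L4.1} and
\ref{L4.2}. The same bound then holds for $\nabla P$.

In setting (B), $\|P\|_K\le Cn^{m/p}$ by Nikolskii's inequality on the sphere
(see \cite{DGT}). A point $w$ with $(w,w)=1$ can be written as
$e_1\cos i\tau+e_2\sin i\tau$, where $e_1,e_2$ are real and orthonormal and
$\sinh\tau=|\operatorname{Im}w|$. The restriction of $P$ to a great circle is
a trigonometric polynomial of degree at most $n$, so
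$|P(w)|\le\|P\|_Ke^{n|\operatorname{Im}w|}$. It remains to note that
$|\operatorname{Im}\Psi(z)|=(1+o(1))|y|$ as $z\to0$.

In setting (C), for $b\in K$ and $\eta>0$ put
\begin{equation}\label{E5.4}
S_{n,b}(w):=\Big(1-\frac{(w-b,w-b)}{(\operatorname{diam}K)^2}\Big)^{\lfloor\eta n/2\rfloor}
\in\PP_{\lfloor\eta n\rfloor}.
\end{equation}
Let $B\subset O$ be a closed ball centred at $a$, and let $b$ lie in the
concentric ball of half the radius. We have $0\le S_{n,b}\le1$ on $K$ and
$S_{n,b}\le Ce^{-cn}$ on $K\setminus B$. Lemma \ref{L4.1} for $B$ and the
Bernstein-Markov property yield $\|PS_{n,b}\|_K\le Cn^{C_0}$. Since
$S_{n,b}(b+iy)\ge1$, inequality \eqref{E2.1} gives
\[
|P(b+iy)|\le Cn^{C_0}e^{(1+\eta)nG(b+iy)}.
\]
Taking $\eta$ small and using Lemma \ref{L4.2}, we get \eqref{E5.3}.

Choose $U$ so that $\Phi^{-1}(U)\subset\{|x|<r\}$. Put
$\chi_0(x):=x^\beta\chi(\Phi(x))$ and
\[
\widetilde F(x+iy):=P(\widetilde\Phi(x+iy))
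\sum_{|\gamma|\le k}\partial^\gamma\chi_0(x)\frac{(iy)^\gamma}{\gamma!}.
\]
By \eqref{E4.1} and \eqref{E5.3},
\[
|\widetilde F|\le Cn^{C_0}e^{(1+\vep/2)nh(y)},\qquad
|\bar\partial\widetilde F|\le C|y|^kn^{C_0}e^{(1+\vep/2)nh(y)}.
\]
The bound for $\nabla P$ is needed here only in setting (A), since otherwise
$\widetilde\Phi$ is holomorphic.

Let $\xi\notin(1+\vep)nV$. Then
$\kappa:=\max_{h(y)=1}(\xi,y)>(1+\vep)n$ and $\kappa\ge c|\xi|$. Choose $y$
with $h(y)=1$ and $(\xi,y)=-\kappa$, and set
\[
I(s):=\int_{\R^m}\widetilde F(x+isy)\,e^{-i(\xi,x+isy)}dx.
\]
Then $|I(0)|=|\partial^\beta\widehat F(\xi)|$. Integration by parts shows
that $I'(s)$ is the same integral with $\widetilde F$ replaced by
$-2i\sum_\nu y_\nu\,\partial\widetilde F/\partial\bar z_\nu$. Hence, on an
interval $[0,s_k]$ independent of $\xi$ and $n$,
\[
|I(s)|\le Cn^{C_0}e^{-c\kappa s},\qquad
|I'(s)|\le Cn^{C_0}s^ke^{-c\kappa s}.
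\]
Thus $|I(0)|\le C\kappa^{C_0-k-1}$. Since $k$ is arbitrary, \eqref{E5.2}
follows.

Finally, let $\widehat F_0(\xi):=\theta(\xi/n)\widehat F(\xi)$, where
$\theta$ is smooth, even, supported in $(1+2\vep)V$, and equal to $1$ on
$(1+\vep)V$. The estimates for $F_1:=F-F_0$ follow from \eqref{E5.2}.
\end{proof}

In the opposite direction, functions with spectrum inside $V$ can be
reproduced by polynomials. We use H\"ormander's theorem
\cite[Theorem 4.4.2]{H1}: if $\varphi$ is plurisubharmonic on $\CC^m$ and $H$
is smooth with compact support, then there is $v$ such that
$\bar\partial v=\bar\partial H$ and
\[
\int|v|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|\bar\partial H|^2e^{-\varphi}.
\]
We also use the local estimate \cite[Lemma 15.1.8]{H2}, valid on complex
balls $B(w,\rho)$:
\begin{equation}\label{E5.5}
|v(w)|\le C\Big(\rho^{-m}\|v\|_{L_2(B(w,\rho))}
+\rho\sup_{B(w,\rho)}|\bar\partial v|\Big).
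\end{equation}

\begin{lemma}\label{L5.3}
Let $\vep,\eta\in(0,1)$, and let $f\in E_{(1-\vep)V,e}$ be a Schwartz
function. There are $P_n\in\PP_{\lfloor(1+\eta)n\rfloor}$ such that
\begin{gather}
\limsup_{n\to\iy}n^{d/p}\|P_n\|_p\le\|f\|_{p,W},\label{E5.6}\\
\lim_{n\to\iy}n^{-N_a}(DP_n)(\Phi(x/n))=D_af(x),\qquad x\in\R^m.\label{E5.7}
\end{gather}
\end{lemma}

\begin{proof}
We begin with settings (A) and (C), and take $k=11$. Write $f=g\circ\Pi$ with
$g$ entire. Let $\delta_s$ be the diagonal linear map defined by
$\delta_s\Pi(z)=\Pi(sz)$. By the Paley-Wiener theorem, for every $L$,
\begin{equation}\label{E5.8}
|f(z)|\le C_L(1+|z|)^{-L}e^{(1-\vep)h(y)}.
\end{equation}
The Taylor polynomial $\Psi_0$ is biholomorphic near $0$. Fix
$\theta\in C_c^\iy(\CC^m)$ equal to $1$ near $0$. For large $n$, define
$H_n\in C_c^\iy(\CC^m)$ by
\[
H_n(\Psi_0(\zeta)):=\theta(\delta_{\sqrt n}\,\zeta)\,g(\delta_n\zeta)
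\]
for small $\zeta$, and by $H_n:=0$ elsewhere.

The support of $\bar\partial H_n$ consists of points
$\Phi_0(z)=\Psi_0(\Pi(z))$ with $cn^{-1/2}\le|z|\le Cn^{-1/2}$. At these
points \eqref{E4.2} and \eqref{E4.3} give
$G(\Phi_0(z))\ge(1-\vep)h(y)-Cn^{-3}$. So \eqref{E5.8} implies
\[
|\bar\partial H_n|\le O(n^{-\iy})\,e^{nG}\quad\text{on }\CC^m.
\]
Let $v_n$ be given by H\"ormander's theorem with $\varphi=2nG$. The function
$R_n:=H_n-v_n$ is entire and $\int|R_n|^2(1+|w|)^{-2n-4}<\iy$. It is
therefore a polynomial of degree less than $n+2-m$, so $R_n\in\PP_n$. By
\eqref{E5.5} with $\rho=n^{-2}$, uniformly on bounded sets,
\begin{equation}\label{E5.9}
|v_n(w)|\le O(n^{-\iy})\exp\Big(n\sup_{B(w,n^{-2})}G\Big).
\end{equation}

The exponent in \eqref{E5.9} is $o(n)$ on $K$. It is bounded on a fixed
neighbourhood of $a$ in $K$, and also at the points $\Phi_0(z/n)$ with $z$ in
any compact subset of $\CC^m$. In setting (A) this follows from
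Lemmas \ref{L4.1} and \ref{L4.2}. In setting (C) it follows from the bound
$G(w)\le C|\operatorname{Im}w|$ near $a$, which is part of Lemma \ref{L4.2}.

Put $P_n:=S_{n,a}R_n$, with $S_{n,a}$ as in \eqref{E5.4}. This factor lies
between $0$ and $1$ on $K$, is exponentially small on $K$ away from $a$, and
tends to $1$ at the points $\Phi_0(z/n)$. Hence
\begin{gather}
|P_n|\le|H_n|+O(n^{-\iy})\quad\text{on }K,\label{E5.10}\\
P_n\circ\Psi_0\circ\delta_n^{-1}\to g
\quad\text{locally uniformly on }\CC^m.\label{E5.11}
\end{gather}

On real points near $0$ we have $\Psi=\Psi_0\circ(\mathrm{id}+Y)$, where $Y$
is smooth and $Y(t)=O(|t|^{12})$. It follows that
$\delta_n\circ(\mathrm{id}+Y)\circ\delta_n^{-1}\to\mathrm{id}$ locally
uniformly on $\R^m$, with all derivatives. By \eqref{E5.11},
$P_n\circ\Psi\circ\delta_n^{-1}\to g$ in the same sense. That is,
\[
n^{-\wt\al}\big(\partial^\al(P_n\circ\Psi)\big)(\delta_n^{-1}t)
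\to\partial^\al g(t).
\]
Multiplying by $n^{\wt\al-N_a}c_\al(\delta_n^{-1}t)$, summing over $\al$, and
taking $t=\Pi(x)$, we get \eqref{E5.7}.

The points of $K$ in the support of $H_n$ have the form $\Phi(x)$ with
$|x|\le Cn^{-1/2}$. For such $x$ we have $\Phi(x)=\Phi_0(z)$ with
$\Pi(z)=\Pi(x)+O(|x|^{12})$. Choosing the signs of $z_1,\dots,z_j$ suitably,
we obtain $|z-x|\le C|x|^6\le Cn^{-3}$. By \eqref{E5.8}, the functions
$H_n(\Phi(x/n))$ are bounded by $C_L(1+|x|)^{-L}$ and converge to $f(x)$
locally uniformly. A change of variables and dominated convergence give
$n^{d/p}\|H_n\|_p\to\|f\|_{p,W}$. With \eqref{E5.10}, this proves
\eqref{E5.6}.

In setting (B), we may assume that $R$ is the identity. Apply the above
construction, with $\eta/2$ in place of $\eta$, to the centre of $\BB^m$,
where $h(y)=|y|$ by Example \ref{Ex3.5}. Regard the resulting polynomials as
functions on $S^m$ that do not depend on $x_{m+1}$, and multiply them by
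$((1+x_{m+1})/2)^{\lfloor\eta n/2\rfloor}$. This factor lies between $0$ and
$1$ and is exponentially small on the lower hemisphere. At $\Psi(z/n)$ it
tends to $1$, locally uniformly in $z\in\CC^m$. So \eqref{E5.10} and
\eqref{E5.11} again imply \eqref{E5.6} and \eqref{E5.7}.
\end{proof}

\section{Proofs of Theorems \ref{T2.1}, \ref{T2.2}, and \ref{T2.3}}\label{S6}

\begin{proof}[Proof of Theorems \ref{T2.1} and \ref{T2.2}]
\emph{Lower estimates.} Fix $a$. For $f$ and $P_n$ as in Lemma \ref{L5.3},
relation \eqref{E5.7} and Fatou's lemma give
\[
\liminf_{n\to\iy}n^{-N_a+d_a/q}\|DP_n\|_q\ge\|D_af\|_{q,W_a}.
\]
We combine this with \eqref{E5.6}, use the monotonicity of $\C_n^{p,q}$ in
$n$, and let $\eta\to0$. The result is
\begin{equation}\label{E6.1}
\liminf_{n\to\iy}n^{-\sa_a}\C_n^{p,q}\ge\|D_af\|_{q,W_a}/\|f\|_{p,W_a}.
\end{equation}

Now let $f\in E_{V_a,e}$ be arbitrary. Choose a Schwartz function
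$\phi\in E_{V_a,e}$ with $|\phi|\le\phi(0)=1$ on $\R^m$. Then \eqref{E6.1}
applies to $f_\vep(x):=f((1-2\vep)x)\phi(\vep x)$. As $\vep\to0$, we have
$D_af_\vep\to D_af$ pointwise and
$\limsup\|f_\vep\|_{p,W_a}\le\|f\|_{p,W_a}$. By Fatou's lemma, \eqref{E6.1}
holds for $f$. Using \eqref{E5.7} at $x=0$ in the same way, we arrive at
\begin{equation}\label{E6.2}
\liminf_{n\to\iy}n^{-\sa_a}\C_n^{p,q}\ge\E_a^{p,q},\qquad
\liminf_{n\to\iy}n^{-N_a-d_a/p}\C_{n,a}^p\ge\E_a^p.
\end{equation}

\emph{Local upper estimates.} Let $P\in\PP_n$ and $\|P\|_p=1$. All $o(1)$
terms below are uniform in $P$. Take $U$, $\chi$, and $F=F_0+F_1$ as in
Lemma \ref{L5.2}. Choose $\chi^*\in C_c^\iy(U)$ equal to $1$ near the support
of $\chi$, and put $F^*:=(\chi^*P)\circ\Phi$. Leibniz's rule in the chart
$\Psi$ gives
\begin{equation}\label{E6.3}
(\chi DP)\circ\Phi=D_aF
+\sum_{\wt\al=N_a}(c_\al\circ\Pi-c_\al(0))\,T^\al F
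+\sum_{\wt\al<N_a}b_\al T^\al F^*.
\end{equation}
Here $|\al|\le N$, and the $b_\al$ are bounded, independent of $n$ and $P$,
and vanish outside the support of $\chi\circ\Phi$.

By Lemma \ref{L5.2} and \eqref{E5.1}, we may replace $F$ and $F^*$ by their
band-limited parts, with an error $O(n^{-\iy})$ in every quasinorm involved.
By dilation,
\[
\|D_aF_0\|_{q,W_a}\le((1+2\vep)n)^{\sa_a}\,\E_a^{p,q}\,\|F_0\|_{p,W_a}.
\]
By Lemma \ref{L5.1}, the first sum in \eqref{E6.3} has quasinorm at most
\[
C\eta_U\,n^{\sa_a}\|F_0\|_{p,W_a}+O(n^{-\iy}).
\]
Here $\eta_U$ is the largest oscillation of the $c_\al$ over $U$, and $C$
does not depend on $U$ or $\chi$. The second sum has quasinorm
$O(n^{\sa_a-1})$. Finally, for functions supported in $U$, the ratio of
$\|\cdot\|_p$ to $\|\cdot\circ\Phi\|_{p,W_a}$ tends to $1$ as $U$ shrinks, and
likewise for $q$.

We conclude that for every $\vep>0$ there is a neighbourhood $U_a$ of $a$
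such that for each $\chi\in C_c^\iy(U_a)$,
\begin{equation}\label{E6.4}
n^{-\sa_a}\|\chi DP\|_q\le(\E_a^{p,q}+\vep)\|\chi P\|_p+o(1).
\end{equation}
Next, take $0\le\chi\le1$ with $\chi(a)=1$ and evaluate \eqref{E6.3} at $0$.
The same argument, with Lemma \ref{L5.1} for $q=\iy$, gives
$n^{-N_a-d_a/p}|DP(a)|\le\E_a^p+\vep+o(1)$. Together with \eqref{E6.2}, this
proves Theorem \ref{T2.1}.

\emph{Global upper estimate.} Let $K_0:=K$ in settings (A) and (B). In
setting (C), let $K_0\subset O$ be a nonempty compact set that contains the
supports of the coefficients of $D$. Cover $K_0$ by finitely many of the
neighbourhoods $U_{a_i}$. There are nonnegative
$\chi_i\in C_c^\iy(U_{a_i})$ such that
\begin{equation}\label{E6.5}
\|(\chi_i)_i\|_{\ell_q}\le1\ \text{on }K,\qquad
\|(\chi_i)_i\|_{\ell_q}=1\ \text{on }K_0.
\end{equation}
This is clear for $q=\iy$. For $q<\iy$, take nonnegative
$\phi_i\in C_c^\iy(U_{a_i})$ with smooth $\phi_i^q$ and with
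$\sum\phi_i>0$ on $K_0$. Then multiply $\phi_i(\sum_\nu\phi_\nu^q)^{-1/q}$ by
a smooth cutoff that equals $1$ on $K_0$ and is supported in
$\{\sum\phi_\nu>0\}$.

Let $\E$ be the largest of the numbers $\E_{a_i}^{p,q}$ with $\sa_{a_i}=\sa$,
or $0$ if there are none. By \eqref{E6.4}, for every $i$,
\[
n^{-\sa}\|\chi_iDP\|_q\le(\E+\vep)\|\chi_iP\|_p+o(1).
\]
Since $q/p\ge1$, Minkowski's inequality and \eqref{E6.5} give
\[
\big\|(\|\chi_iP\|_p)_i\big\|_{\ell_q}
\le\big\|\,\|(\chi_iP)_i\|_{\ell_q}\big\|_p\le1.
\]
Therefore
\[
n^{-\sa}\|DP\|_q=n^{-\sa}\big\|(\|\chi_iDP\|_q)_i\big\|_{\ell_q}
\le\E+\vep+o(1).
\]
Thus $\limsup n^{-\sa}\C_n^{p,q}$ is finite and does not exceed the supremum
in Theorem \ref{T2.2}. The reverse inequality for the lower limit is
\eqref{E6.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.3}]
Put $\gamma:=1/q-1/p$. By H\"older's inequality and Theorem \ref{T2.2} for
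$q=p$, we have $\C_n^{p,q}=O(n^{2l})$. The finiteness of $\HH^{p,q}$ will
therefore follow from the lower estimate.

\emph{Lower estimate.} By dilation, it suffices to consider $f\in\mathcal T$
with frequencies in $(1-\vep)\BB^m$. Given a small $\rho>0$, choose finitely
many continuous functions $0\le\chi_i\le1$ on $S^m$ with disjoint supports
such that
\begin{itemize}
\item each $\chi_i$ is supported in a cap of radius $\rho$ about a point
$a_i$;
\item $\sum\chi_i=1$ outside a set of area at most $\rho$.
\end{itemize}
Let $A_i$ be the orthogonal projection of $\R^{m+1}$ onto $a_i^\perp$, which
we identify isometrically with $\R^m$. Given $\eta>0$, choose polynomials
$Q_i$ with $\sum_i|Q_i-\chi_i|\le\eta$ on $S^m$.

For $0\le\tau\le1-\vep$, the $\nu$th Chebyshev coefficient of $e^{in\tau s}$
on $[-1,1]$ has modulus $2|J_\nu(n\tau)|\le Ce^{-c\nu}$ when
$\nu\ge(1-\vep/2)n$. Hence for large $n$ there is $P_n\in\PP_n$ that differs
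from $\sum_iQ_i(x)f(nA_ix)$ by $o(1)$ in $C^{2l}(S^m)$. For
$\xi\in\R^{m+1}$,
\[
n^{-2l}\Delta_S^l\big(Q_ie^{in(\xi,x)}\big)
=Q_i\,\big((\xi,x)^2-|\xi|^2\big)^le^{in(\xi,x)}+O(1/n).
\]
If $\xi\perp a_i$, then $(\xi,x)=O(\rho)$ on the support of $\chi_i$. So,
uniformly on $S^m$,
\begin{align*}
P_n(x)&=\sum_i\chi_i(x)f(nA_ix)+O(\eta)+o(1),\\
n^{-2l}DP_n(x)&=\sum_i\chi_i(x)(\Delta^lf)(nA_ix)+O(\eta+\rho^2)+o(1),
\end{align*}
where the $O$-constants depend only on $f$ and $l$. By periodicity,
\[
\int_{S^m}\chi_i^q\,|(\Delta^lf)(nA_ix)|^q\to M_q(\Delta^lf)^q\int_{S^m}\chi_i^q.
\]
The same holds for $f$ and $p$ if $p<\iy$, while for $p=\iy$ we simply use
$|f|\le M_\iy(f)$. Letting $n\to\iy$ and then $\eta,\rho\to0$, we obtain
\[
\liminf_{n\to\iy}n^{-2l}\C_n^{p,q}\ge|S^m|^\gamma M_q(\Delta^lf)/M_p(f).
\]

\emph{Upper estimate.} Let $\|P\|_p=1$. Let $\Psi$ be a chart of setting (B),
$Q:=(-\rho,\rho)^m$ a small cube, and $\chi\in C_c^\iy(\Psi(Q))$. Expand
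$F=(\chi P)\circ\Psi$ in a Fourier series on $Q$. Let $f$ be the sum of the
terms with frequencies in $(1+\vep)n\BB^m$. By \eqref{E5.2}, $F-f$ is
$O(n^{-\iy})$ in $C^{2l}(Q)$. By the definition of $\HH^{p,q}$,
\[
\|\Delta^lf\|_{L_q(Q)}\le((1+\vep)n)^{2l}\,\HH^{p,q}\,|Q|^\gamma\|f\|_{L_p(Q)}.
\]
The two sums in \eqref{E6.3} are supported in $Q$. We estimate them in $L_p$
as in the proof of \eqref{E6.4} with $q=p$, and pass to $L_q$ by H\"older's
inequality. It follows that for every $\vep>0$ there is $\rho_0>0$, the same
for all charts by rotation invariance, such that for $\rho\le\rho_0$,
\begin{equation}\label{E6.6}
n^{-2l}\|\chi DP\|_q\le(\HH^{p,q}+\vep)\,|Q|^\gamma\|\chi P\|_p+o(1).
\end{equation}

By Vitali's theorem, countably many disjoint sets $\Psi(Q)$ with
$\rho\le\rho_0$ cover almost all of $S^m$. The remaining null set can be
covered by such sets of small total area. Since $|Q|\le|\Psi(Q)|$,
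compactness yields a finite cover of $S^m$ by sets $\Psi^{(i)}(Q^{(i)})$ with
$\sum|Q^{(i)}|\le|S^m|+\vep$.

Choose $\chi_i$ subordinate to this cover and satisfying \eqref{E6.5}. Since
$p>q$, we have $\|(\chi_i)_i\|_{\ell_p}\le1$, and hence
$\|(\|\chi_iP\|_p)_i\|_{\ell_p}\le1$. Finally, \eqref{E6.6} and H\"older's
inequality for sums give
\begin{align*}
n^{-2l}\|DP\|_q
&\le(\HH^{p,q}+\vep)\Big(\sum_i|Q^{(i)}|^{\gamma q}\|\chi_iP\|_p^q\Big)^{1/q}+o(1)\\
&\le(\HH^{p,q}+\vep)(|S^m|+\vep)^\gamma+o(1).
\end{align*}
Letting $n\to\iy$ and then $\vep\to0$ completes the proof.
\end{proof}

\end{document}
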